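\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\wt}{wt}

\title{Handle slides in Floer cohomology and canonical bases of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the Floer complex of two transverse exact Lagrangians, with its basis of intersection points, depends on the almost complex structure. In dimension at least six, every integral change of basis that respects degrees and homotopy classes and is unitriangular for the action is realized by continuation maps. We apply this to the question, raised by Lekili and Pascaleff, of how Floer bases are related to canonical bases. For every semisimple Lie algebra $\g$ we construct a Weinstein manifold with $\g\subset SH^1$ in which every finite-dimensional irreducible representation is spanned by intersection points. On one and the same set of points, one almost complex structure gives Lusztig's dual canonical basis and another gives the Mirkovi\'c--Vilonen basis.
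\end{abstract}

\maketitle

\section{Introduction}

This paper is about the basis that Floer cohomology inherits from the intersection points of two Lagrangians, and about whether that basis can be recognized in representation theory.

The setting is that of Lekili and Pascaleff \cite{LP}. Following Seidel and Solomon \cite{SS}, they showed that a Lie subalgebra $\g\subset SH^1(U)$ acts on the Floer cohomology of suitably decorated Lagrangians in a Liouville manifold $U$. When $U$ is mirror to an open subset of a flag variety, this should reproduce the Borel--Weil construction, with $H^1(U)$ as Cartan subalgebra and $H_1(U;\Z)$ as root lattice. For $\mathfrak{sl}_2$ and $U=\C^*$ they found each irreducible representation as a span of intersection points. They left open the case of a general semisimple $\g$. They also asked how the bases given by intersection points compare with those of Lusztig \cite{Lu} and Mirkovi\'c--Vilonen \cite{MV}. These bases are what Floer theory promises beyond the Borel--Weil theorem.

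The categorical side of the problem has since advanced. Hu and Shende \cite{HS} prove homological mirror symmetry for a class of cluster varieties that includes braid varieties; see also Hlavinka \cite{Hl}. But an equivalence of categories identifies Floer groups and says nothing about their bases. Meanwhile the question about bases has become sharper. The dual canonical, dual semicanonical and Mirkovi\'c--Vilonen bases are all \emph{biperfect}, and they differ from one another in types $A_5$ and $D_4$ \cite{BKK}. One might expect Floer theory to select one of them, as explicit computations such as \cite{Pa} suggest.

We show that it selects none of them, and that it can produce each of them. The reason is a general fact about Floer complexes. Let $L_0,L_1$ be transverse exact Lagrangian branes. For $x,y\in L_0\cap L_1$, write $x\prec y$ if $x$ and $y$ have the same degree, lie in the same component of the space of paths from $L_0$ to $L_1$, and $y$ has larger action than $x$. Let $\Gamma$ be the group of automorphisms $g$ of $\bigoplus_x\Z x$ with
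\[
gx\in x+\sum_{y\succ x}\Z y\qquad\text{for all }x .
\]
The continuation map for a change of almost complex structure always lies in $\Gamma$. Our first theorem is the converse.

\begin{theorem}\label{thm:slide}
Let $L_0,L_1$ be transverse exact Lagrangian branes in a Liouville manifold of dimension $2n\ge6$, and let $J_0$ be a regular time-dependent compatible almost complex structure. For every $g\in\Gamma$ there are a regular $J$, equal to $J_0$ outside a compact set, and a composite of continuation maps
\[
CF^*(L_0,L_1;J_0)\longrightarrow CF^*(L_0,L_1;J)
\]
whose matrix is $g$.
\end{theorem}

This classifies the Floer complexes of a fixed pair of Lagrangians: their differentials form exactly one $\Gamma$-orbit. The Lagrangians are not moved, and the theorem holds over $\Z$. It has no analogue on surfaces, where the Floer complex is combinatorial. It also allows more than Morse theory does, since it can slide one local minimum over another (Remark \ref{rem:morse}).

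Our second theorem carries out the programme of \cite{LP} for all $\g$. The terms in it are explained in Section \ref{sec:bases}.

\begin{theorem}\label{thm:bases}
Let $\g$ be a complex semisimple Lie algebra with $n$ positive roots, Cartan subalgebra $\h$ and root lattice $\Lambda$. There are a Weinstein manifold $U$ of dimension $2n$, a Lagrangian plane $L\subset U$ and an embedding $\g\subset SH^1(U;\C)$ with the following properties.
\begin{enumerate}
\item We have $\pi_1(U)=\Lambda$. The map $H^1(U;\C)\to SH^1(U;\C)$ is an isomorphism onto $\h$, and each root space $\g_\alpha$ lies in the summand of loops of class $\alpha$.
\item For each dominant weight $\lambda$ there are an equivariant structure on the pair $(L,L)$, an isomorphism of the irreducible representation $V(\lambda)$ with a submodule of $HW^0(L,L;\C)$, a wrapped copy $L_\lambda$ of $L$ meeting $L$ transversely in points of degree zero, and a subset $P_\lambda\subset L_\lambda\cap L$, such that the following holds.

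For every integral biperfect basis $\bB$ there is a regular almost complex structure for which the classes of the points of $P_\lambda$ are exactly the basis of $V(\lambda)$ given by $\bB$.
\end{enumerate}
In particular this holds for the dual canonical basis, the Mirkovi\'c--Vilonen basis and, in simply laced type, the dual semicanonical basis.
\end{theorem}

The manifold $U$ is the mirror $(\C^*)^n$ of a torus chart in the flag variety, with subcritical handles attached. It is not Rietsch's mirror \cite{Ri}, and we prove no mirror equivalence for the latter. Theorem \ref{thm:slide} does apply there, and shows that a weight of multiplicity greater than one already makes the basis depend on choices (Remark \ref{rem:rietsch}). We do not treat $2n=4$, or the bases selected by special structures such as integrable ones.

The difficulty in Theorem \ref{thm:slide} is that making a given strip holomorphic takes a large change of $J$, whose other effects we cannot control. We make one such change at the start, and arrange that an entire interval of strips of index zero becomes holomorphic for each pair $x\prec y$. The obstruction bundle over this interval has rank two. Arbitrarily small perturbations then produce obstruction sections with any winding number, so each interval can supply any number of handle slides of either sign. We use the intervals in order of energy, correcting the errors as we go.

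\paragraph{Earlier work.}
The model for Theorem \ref{thm:slide} is the basis theorem of Morse theory \cite[Theorem 7.6]{Mi}. Handle slides in Floer theory go back to Floer \cite{Fl}, and the invariance of complexes up to triangular changes of basis is studied in \cite{Ba,CR}. We do not know of an earlier converse for Floer complexes. Lemma \ref{lem:positive} is an instance of Gromov's h-principle for symplectic immersions \cite{Gr}, and the use of obstruction bundles is standard \cite[Section 7.2]{MS}. That subcritical handles do not change Floer theory is due to Cieliebak \cite{Ci}. Lemma \ref{lem:string} is a form of Kaveh's description of string parameters as leading exponents \cite{Ka}.

\section{Geometric preliminaries}

\subsection{Floer complexes and continuation maps}

Let $(M,\omega=d\theta)$ be a Liouville manifold of dimension $2n$ with a trivialization of the square of its canonical bundle. A \emph{brane} is an exact Lagrangian, closed or conical at infinity, with a grading and a spin structure. Fix branes $L_0,L_1$ that are transverse and disjoint at infinity. We choose a generator of the orientation line at each intersection point, so that the Floer complex has underlying group $\bigoplus_x\Z x$.

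Put $\Sigma=\R\times[0,1]$, with coordinates $(s,t)$. A \emph{strip from $x$ to $y$} is a map $u:\Sigma\to M$ with $u(s,j)\in L_j$ that tends to $x$ as $s\to+\infty$ and to $y$ as $s\to-\infty$. Its index is $|y|-|x|$. Its energy is $\int u^*\omega=A(y)-A(x)$, where $A$ is the action. Its \emph{graph} is the set of points $(u(s,t),t)$ in $M\times[0,1]$.

By a \emph{structure} we mean a family $J=(J_t)$ of compatible almost complex structures that is independent of $t$ and of contact type outside a compact set. Floer's equation is
\begin{equation}\label{eq:floer}
\partial_tu=J_t\,\partial_su .
\end{equation}
A \emph{homotopy} from $J$ to $J'$ is a family $(J_{s,t})$ equal to $J$ for $s\gg0$ and to $J'$ for $s\ll0$. Its solutions are defined by the same equation. A structure or homotopy is \emph{regular} if the linearized equation is onto at every solution. In the proof of Theorem \ref{thm:slide}, all data will agree outside one large compact set, so the maximum principle confines all solutions. We use two standard facts \cite{Fl,FHS,Oh,Se}.

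\begin{enumerate}
\item[(F1)] Consider a $C^\infty$-convergent sequence of homotopies, independent of $s$ outside a fixed interval. A sequence of solutions has a subsequence converging to a broken solution. This consists of one solution for the limiting homotopy and some non-constant Floer strips for its two ends. Indices and energies add up. If only one piece is non-constant, then after translations the convergence holds in $W^{1,p}$, for $p>2$.
\item[(F2)] A generic homotopy with given ends is regular. If $Z\subset M\times[0,1]$ is compact, then a structure has arbitrarily small perturbations, unchanged on $Z$, for which every non-constant Floer strip whose graph is not contained in $Z$ is regular.
\end{enumerate}
The second statement in (F2) has the usual proof, since the regular points of a non-constant strip are dense.

A non-constant solution has positive energy. Constant solutions are regular and count with sign $+1$. Hence the continuation map of a regular homotopy, which counts solutions of index zero, lies in $\Gamma$.

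\subsection{Counting up to a given energy}

Let $E\ge0$. Two elements of $\Gamma$ \emph{agree up to energy $E$} if they have the same coefficient of $y$ in the image of $x$ whenever $A(y)-A(x)\le E$. This relation is compatible with products.

\begin{definition}
A structure is \emph{$E$-good} if it has no non-constant Floer strip of index $\le0$ and energy $\le E$. A homotopy between $E$-good structures is \emph{$E$-regular} if its solutions of index $\le0$ and energy $\le E$ are regular. An \emph{$E$-chain} is a finite sequence of $E$-good structures joined by $E$-regular homotopies.
\end{definition}

A regular structure is $E$-good for all $E$, because of translation invariance. For an $E$-regular homotopy, a broken solution of energy $\le E$ that involves a non-constant Floer strip has index at least one. So the solutions of index zero and energy $\le E$ are finite in number, and define an element of $\Gamma$ up to energy $E$. The product of these elements along an $E$-chain is the \emph{matrix} of the chain.

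\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item A sufficiently small perturbation of an $E$-chain is an $E$-chain with the same matrix.
\item The ends of a smooth path of $E$-good structures are joined by an $E$-chain whose matrix is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
A broken strip of index $\le0$ and positive energy has a non-constant piece of index $\le0$. By (F1), $E$-goodness is therefore an open condition. The rest of (1) follows from (F1), the absence of breaking just noted, and the implicit function theorem. In the same way, a homotopy close to the constant homotopy at an $E$-good structure has only constant solutions of index $\le0$ and energy $\le E$. Subdividing the path gives (2).
\end{proof}

\subsection{A linear chart}

Fix a structure $J_*$, with Hermitian form $\langle\cdot,\cdot\rangle$ antilinear in the second variable. Consider the bundle over $M\times[0,1]$ of endomorphisms of $TM$ that are antilinear for $J_*$ and symmetric for its metric. Compactly supported sections $S$ with $|S|<1$ parametrize the structures that agree with $J_*$ at infinity, by
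\[
J_S=(1-S)^{-1}(1+S)J_* .
\]
We identify $S$ with $J_S$. Equation \eqref{eq:floer} for $J_S$ is equivalent to the vanishing of
\begin{equation}\label{eq:cayley}
\cF_S(u)=(\partial_tu-J_*\partial_su)-S(\partial_tu+J_*\partial_su).
\end{equation}
For a non-zero vector $v$, the map $S\mapsto Sv$ is onto. Explicitly, if $\langle v,w\rangle=0$, then
\begin{equation}\label{eq:Y}
\zeta\longmapsto\big(\langle v,\zeta\rangle w+\langle w,\zeta\rangle v\big)/|v|^2
\end{equation}
is symmetric and antilinear and takes $v$ to $w$. The map $\zeta\mapsto c\langle v,\zeta\rangle v/|v|^2$ takes $v$ to $cv$.

\section{Families of obstructed strips}\label{sec:families}

In this section and the next, $n\ge3$.

\subsection{Positive strips}

At each intersection point choose a Darboux chart in which $L_0=\R^n$ and $L_1=i\R^n$. A strip has \emph{standard ends} if
\[
u(s,t)=c_\pm\,e^{\mp\pi(s+it)/2}\qquad\text{for }\pm s\gg0,
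\]
with $c_\pm\in\R^n\setminus\{0\}$. It is \emph{positive} if $\omega(\partial_su,\partial_tu)>0$ everywhere.

\begin{lemma}\label{lem:positive}
If $x\prec y$, there is a positive strip from $x$ to $y$ with standard ends. The vectors $c_\pm$ may be prescribed.
\end{lemma}

\begin{proof}
Choose an auxiliary compatible almost complex structure $I$, equal to $i$ near the intersection points. Start with any strip from $x$ to $y$. After a homotopy it has the given standard ends, its boundary curves are immersed, and $\partial_tu=I\partial_su$ along $\partial\Sigma$. Then $u$ is positive outside a compact subset of the interior of $\Sigma$.

The total energy is positive. So we can choose a rectangle $\Sigma_0$ in the interior of $\Sigma$, containing that subset in its interior, with $\int_{\Sigma_0}u^*\omega>0$. There is then a positive two-form $\varpi$ with
\[
\varpi-u^*\omega=d(a\,ds+b\,dt),
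\]
where $a$ and $b$ have compact support inside $\Sigma_0$. If $\rho$ is a cutoff function equal to $1$ on the support of $a$ and $K$ is large, then $a=\rho^2(a+K)-\rho^2K$ is a difference of squares of smooth functions. The same holds for $b$. Thus $\varpi-u^*\omega$ is a sum of four terms $d(c^2d\varphi)$, with $\varphi\in\{\pm s,\pm t\}$ and $c$ compactly supported inside $\Sigma_0$. It suffices to add one such term to $u^*\omega$, up to an arbitrarily small error, by changing $u$ inside $\Sigma_0$.

After a $C^1$-small perturbation, $u$ is a totally real embedding on a smaller rectangle $\Sigma_1$ whose interior contains the support of $c$. Indeed $2n\ge6$, and complex tangencies have codimension $2n-2$. The complex span of the tangent planes along $\Sigma_1$ has rank two, so it lies in a complex subbundle of rank $n-1$. There is a contractible submanifold $M'$ of codimension two that contains $u(\Sigma_1)$ and is tangent to this subbundle along it. After shrinking, $M'$ is symplectic and has a product neighbourhood $M'\times D$, with $D\subset\C$ a small disc. For large $k$, replace $u$ on $\Sigma_1$ by
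\[
\big(u,\ \sqrt{2/k}\;c\,e^{ik\varphi}\big).
\]
This adds exactly $d(c^2d\varphi)$ to $u^*\omega$.
\end{proof}

\subsection{Making the strips holomorphic}

List all the pairs $x\prec y$ as $(x_i,y_i)$. Strips from $x_i$ to $y_i$ have index zero.

\begin{proposition}\label{prop:family}
There are a structure $J_*$, equal to $J_0$ outside a compact set, and for each $i$ a smooth family $u^i_\tau$, $\tau\in[-2,2]$, of $J_*$-holomorphic strips from $x_i$ to $y_i$ with standard ends, such that the following hold.
\begin{enumerate}
\item The maps $(s,t,\tau)\mapsto(u^i_\tau(s,t),t)$ are embeddings. Their images $Z_i$ are disjoint from each other and from $(L_0\cap L_1)\times[0,1]$.
\item The vectors $\partial_su^i_\tau$ and $\partial_\tau u^i_\tau$ are everywhere independent over $\C$. We write $\nu$ for the Hermitian orthogonal complement of their complex span.
\item The kernel of the linearized operator $D_\tau$ at $u^i_\tau$ is spanned by these two vector fields.
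\item There are sections $\eta_1,\eta_2$ of $\nu$, smooth in $\tau$ and compactly supported in the interior of $\Sigma$, that form a basis of a complement to the image of $D_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take positive strips $u^i$ from Lemma \ref{lem:positive}, with all the vectors $c_\pm$ pairwise independent. Positivity is an open condition. By general position, keeping the ends fixed, we may assume that their graphs are embedded, disjoint, and away from the intersection points. On the boundary this uses $\dim L_j\ge3$.

We now drop the index $i$. Choose a vector field $\xi$ along $u$ that is tangent to $L_j$ on the boundary and nowhere tangent to $u$. Near the ends we take $\xi=c'_\pm e^{\mp\pi(s+it)/2}$, with $c'_\pm$ real and independent of $c_\pm$. Such a field extends along each boundary edge, because $TL_j/\R\partial_su$ has rank $n-1\ge2$. It then extends over the interior, because the normal bundle of $u$ has real rank $2n-2\ge4$. Put $u_\tau=\exp_u(\tau\xi)$, for a metric that is flat near the intersection points and makes each $L_j$ totally geodesic. For small $\tau$ these strips are positive, have standard ends, and satisfy (1).

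If $\omega(v,w)>0$, the compatible complex structures taking $v$ to $w$ form a contractible space. So there is a structure $J_*$ with $J_*\partial_su_\tau=\partial_tu_\tau$ for all the families, equal to $i$ near the intersection points and to $J_0$ outside a compact set. Property (2) holds because $\partial_\tau u_\tau$ is not tangent to $u_\tau$.

We next adjust the operator $D_0$. There is a splitting
\[
u^*TM=\C\,\partial_su\oplus\C\,\xi\oplus\nu .
\]
It is compatible with the boundary conditions and constant near the ends. On each of the first two summands take the complex linear Cauchy--Riemann operator that kills the given section. In that trivialization it is the standard operator with real boundary conditions and weight $e^{-\pi|s|/2}$. The Fourier modes are $e^{k\pi(s+it)}$, so it is onto and has one-dimensional kernel.

On $\nu$ take any real Cauchy--Riemann operator that is standard near the ends. The total index is zero, so this operator has index $-2$. We can make it injective as follows. Suppose that $\zeta\neq0$ lies in its kernel, and let $\vartheta\ne0$ lie in the kernel of its adjoint. By unique continuation they have a common interior point at which neither vanishes. So there is a compactly supported endomorphism $B$ of $\nu$ such that $B\zeta$ is not $L^2$-orthogonal to $\vartheta$. Adding a small multiple of $B$ lowers the dimension of the kernel, and we repeat.

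Let $D'$ be the direct sum of the three operators. Then $D'-D_0$ is a bundle endomorphism that vanishes near the ends and kills $\partial_su$ and $\xi$. If $S$ vanishes on every $Z_i$, then replacing $J_*$ by $J_S$ preserves everything arranged so far. By \eqref{eq:cayley}, it adds the term $\zeta\mapsto-2(\nabla_\zeta S)\partial_tu$ to $D_0$. The derivative of $S$ normal to $Z_i$ can be prescribed freely while $S$ stays $C^0$-small. Since $S\mapsto S\partial_tu$ is onto, we can arrange that $D_0=D'$.

Now (3) holds at $\tau=0$. The cokernel has dimension two and lies in the summand $\nu$, so (4) holds at $\tau=0$ by unique continuation. Extend $\eta_1,\eta_2$ to nearby $\tau$. The kernel of $D_\tau$ always contains the two given fields, so (3) and (4) persist for small $\tau$. Finally, rescale $\tau$.
\end{proof}

Let $Z$ be the union of the $Z_i$ and $(L_0\cap L_1)\times[0,1]$. It is compact, and it coincides with $Z_i$ near each point of $Z_i$.

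\subsection{Perturbations with prescribed obstruction}

We use the linear chart centred at $J_*$. By \eqref{eq:Y}, there are sections $Y^i_1,Y^i_2$ such that along $Z_i$
\begin{equation}\label{eq:Yprop}
Y^i_a(\nu^\perp)\subset\nu,\qquad -2\,Y^i_a\,\partial_tu^i_\tau=\eta_a .
\end{equation}
We take them supported in a small neighbourhood of a compact part of $Z_i$, so that they vanish on the rest of $Z$. Extend the coordinates $s,\tau$ from $Z_i$ to smooth bounded functions $\hat s,\hat\tau$ near this support. For $f\in\R^2$, write $f\cdot Y^i=f_1Y^i_1+f_2Y^i_2$, and similarly $f\cdot\eta$.

\begin{definition}
A homotopy $(S_s)$ has \emph{profile} $(f^i)$, where $f^i:\R\times[-2,2]\to\R^2$, if
\[
S_s=f^i(\hat s-s,\hat\tau)\cdot Y^i\qquad\text{on }Z_i .
\]
For a single structure $S$ we use the same term, with $f^i$ a function of $\tau$ alone.
\end{definition}

Put $u^i_{\sigma,\tau}(s,t)=u^i_\tau(s+\sigma,t)$. On the graph of this strip, $\hat s-s=\sigma$ and $\hat\tau=\tau$. So \eqref{eq:cayley} and \eqref{eq:Yprop} give the exact formula
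\begin{equation}\label{eq:exact}
\cF_S(u^i_{\sigma,\tau})=f^i(\sigma,\tau)\cdot\eta ,
\end{equation}
where $\eta$ is translated along with the strip. Every zero of $f^i$ therefore gives a solution. The next two propositions show that there are no other solutions near the families or inside $Z$.

\begin{proposition}\label{prop:near}
There are $\delta>0$, signs $\epsilon_i$, and translation invariant $W^{1,p}$-neighbourhoods $\cV_i$ of $\{u^i_{\sigma,\tau}:|\tau|\le1\}$, with the following property. Suppose that $(S_s)$ has profile $(f^i)$ and $\sup_s\|S_s\|_{C^1}<\delta$. Then every solution in $\cV_i$ is $u^i_{\sigma,\tau}$ for a zero $(\sigma,\tau)$ of $f^i$. Such a solution is regular if $df^i$ is invertible there, and its sign is $\epsilon_i\operatorname{sign}\det df^i$.
\end{proposition}

\begin{proof}
Let $X_{\sigma,\tau}$ be the space of $W^{1,p}$ vector fields along $u_{\sigma,\tau}$, satisfying the boundary conditions, that are $L^2$-orthogonal to $\partial_\sigma u$ and $\partial_\tau u$. Let $\Pi$ be the projection from $L^p$ to $L^p/\langle\eta_1,\eta_2\rangle$. By Proposition \ref{prop:family}, the linearized operator for $J_*$, followed by $\Pi$, is invertible on $X_{\sigma,\tau}$. The bound on its inverse is uniform, by translation invariance and compactness in $\tau$.

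Choose $\cV_i$ so that each of its elements is $\exp_{u_{\sigma,\tau}}\zeta$, with $|\tau|<2$ and $\zeta\in X_{\sigma,\tau}$ small. Using parallel transport, consider the map
\[
\zeta\longmapsto\Pi\,\cF_S(\exp_{u_{\sigma,\tau}}\zeta).
\]
If $\delta$ and $\zeta$ are small, its derivative is uniformly close to the invertible operator above. So it is injective on a ball of fixed radius, and we take $\cV_i$ small enough that $\zeta$ lies in this ball. By \eqref{eq:exact} it vanishes at $\zeta=0$. Hence a solution has $\zeta=0$, and then $f^i(\sigma,\tau)=0$.

At such a zero, differentiating \eqref{eq:exact} shows that the linearized operator maps $\langle\partial_\sigma u,\partial_\tau u\rangle$ to $\langle\eta_1,\eta_2\rangle$ by the matrix $df^i$. The induced map on the quotients is invertible. This proves the statement about regularity.

The bases $(\partial_\sigma u,\partial_\tau u)$ and $(\eta_1,\eta_2)$ trivialize the determinant line of every operator close to those of the family, by the usual finite-dimensional reduction. The parameter space of $(\sigma,\tau)$ and small $(S_s)$ is connected. So this trivialization differs from the orientation used in Floer theory by a constant sign $\epsilon_i$, and the sign formula follows.
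\end{proof}

\begin{proposition}\label{prop:inside}
Let $S$ be a structure with profile $(f^i)$. A non-constant Floer strip for $S$ whose graph lies in $Z$ is a translate of some $u^i_\tau$ with $f^i(\tau)=0$.
\end{proposition}

\begin{proof}
Let $v$ be such a strip. Its graph meets some $Z_i$. Near any point where it does, we can write $v(s,t)=u_{\tau(s,t)}(\varsigma(s,t),t)$ with smooth functions $\tau$ and $\varsigma$. Then
\[
\partial_tv-J_*\partial_sv=\big(\partial_t\varsigma+(1-\partial_s\varsigma)J_*\big)\partial_su+\big(\partial_t\tau-\partial_s\tau\,J_*\big)\partial_\tau u .
\]
This vector lies in $\nu^\perp$, and so does $\partial_tv+J_*\partial_sv$. Since $S(\nu^\perp)\subset\nu$, the equation $\cF_S(v)=0$ forces the displayed vector to vanish. By Proposition \ref{prop:family}(2), both $\tau$ and $\varsigma-s$ are locally constant.

So for some constants $\sigma,\tau$, the set on which $v=u^i_{\sigma,\tau}$ is non-empty and open. It is also closed, hence all of $\Sigma$. Now \eqref{eq:exact} gives $f^i(\tau)=0$.
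\end{proof}

\section{Handle slides}\label{sec:slides}

Let $0=e_0<e_1<\dots<e_l$ be zero together with the distinct values of $A(y_i)-A(x_i)$. Let $I_k$ be the set of $i$ with $A(y_i)-A(x_i)=e_k$. Let $\mathbf e_i$ be the matrix unit that takes $x_i$ to $y_i$. Fix a smooth function $\chi\ge0$ on $\R$ with zero set $[-1,1]$, so small that $\sum_i\chi(\hat\tau)Y^i_1$ has $C^1$-norm less than $\delta$.

\begin{definition}
A structure $S$ has \emph{level $k$} if:
\begin{enumerate}
\item $\|S\|_{C^1}<\delta$, and $S$ has a profile $(f^i)$;
\item $f^i$ is nowhere zero for $i\in I_1\cup\dots\cup I_k$, and $f^i=(\chi,0)$ for all other $i$;
\item every non-constant Floer strip whose graph is not contained in $Z$ is regular.
\end{enumerate}
\end{definition}

By (F2), a structure satisfying (1) and (2) has arbitrarily small perturbations of level $k$. In particular, structures of level $0$ exist. By Proposition \ref{prop:inside}, the non-constant Floer strips of index $\le0$ for a structure of level $k$ are exactly the translates of the $u^i_\tau$ with $|\tau|\le1$ and $i\in I_{k+1}\cup\dots\cup I_l$. So a structure of level $k$ is $e_k$-good, and one of level $l$ is regular.

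\begin{lemma}\label{lem:confine}
Let $S$ have level $k-1$. Consider a sequence of homotopies, independent of $s$ outside a fixed interval, that converges to the constant homotopy at $S$. For all but finitely many of them, every non-constant solution of index $\le0$ and energy $\le e_k$ lies in $\cV_i$ for some $i\in I_k$.
\end{lemma}

\begin{proof}
Otherwise, (F1) gives a sequence of counterexamples converging to a broken Floer strip for $S$, of index $\le0$ and of energy in $(0,e_k]$. Some non-constant piece has index $\le0$. That piece has energy at least $e_k$. So it is the only non-constant piece, and it is a translate of $u^i_\tau$ with $i\in I_k$ and $|\tau|\le1$. After translations the convergence holds in $W^{1,p}$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:step}
Let $S$ have level $k-1$, and put $S_r=S+r\sum_{i\in I_k}Y^i_1$.
\begin{enumerate}
\item For all small $r>0$, the structure $S_r$ is $e_k$-good.
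\item Let $q_i$, $i\in I_k$, be any integers. For all small $r>0$, there is an $e_k$-regular homotopy from $S_r$ to a structure of level $k$ whose matrix is $1+\sum_{i\in I_k}q_i\mathbf e_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\in I_k$, the profile of $S_r$ is $(\chi+r,0)$, which has no zeros. So (1) follows from Lemma \ref{lem:confine} and Proposition \ref{prop:near}.

For (2), choose smooth maps $h^i:\R^2\to\R^2$, for $i\in I_k$, such that:
\begin{itemize}
\item $h^i(\sigma,\tau)=(1,0)$ if $|\tau|\ge\frac12$ or $\sigma\le-1$;
\item for $\sigma\ge1$, the map $h^i$ is independent of $\sigma$ and nowhere zero;
\item the zeros of $h^i$ are non-degenerate, and their signed count is $\epsilon_iq_i$.
\end{itemize}
To obtain $h^i$, take for $\sigma\ge1$ a loop in the unit circle with the appropriate winding number, and interpolate generically. Consider the homotopy
\[
S+r\sum_{i\in I_k}h^i(\hat s-s,\hat\tau)\cdot Y^i .
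\]
It equals $S_r$ for $s\gg0$, and it equals some structure $S'$ for $s\ll0$. For $i\in I_k$ its profile is $(\chi,0)+rh^i$. This has the same zeros as $h^i$, and equals $rh^i$ near them.

As $r\to0$, the homotopy converges to the constant one. The profile of $S'$ has no zeros for $i\in I_k$, so $S'$ is $e_k$-good for small $r$, as in (1). By Lemma \ref{lem:confine} and Proposition \ref{prop:near}, the non-constant solutions of index $\le0$ and energy $\le e_k$ correspond exactly to the zeros of the $h^i$. They are regular, and those from $x_i$ to $y_i$ have signed count $q_i$.

Finally, $S'$ satisfies the first two conditions for level $k$. Perturb it slightly so that it has level $k$, and apply Lemma \ref{lem:chains}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}]
We show by induction on $k$ that there is an $e_k$-chain from $J_0$ to a structure of level $k$ whose matrix agrees with $g$ up to energy $e_k$. For $k=0$, any homotopy will do.

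Suppose we have such a chain for $k-1$, ending at $S$. Choose $r_0>0$ so small that $S_r$ is $e_k$-good for $0<r\le r_0$, and that moving the end of the chain to $S_{r_0}$ does not change its matrix. Keeping the two ends fixed, perturb the intermediate structures and the homotopies slightly so that they become regular. We obtain an $e_k$-chain from $J_0$ to $S_{r_0}$. Its matrix still agrees with $g$ up to energy $e_{k-1}$. So up to energy $e_k$ it equals
\[
g-\sum_{i\in I_k}q_i\mathbf e_i
\]
for some integers $q_i$.

Now choose $r\in(0,r_0]$ small enough for Proposition \ref{prop:step}(2), applied to these integers. By Lemma \ref{lem:chains}(2), we can extend the chain from $S_{r_0}$ to $S_r$ without changing its matrix. Then append the homotopy of Proposition \ref{prop:step}(2). The new matrix is
\[
\Big(1+\sum q_i\mathbf e_i\Big)\Big(g-\sum q_i\mathbf e_i\Big),
\]
which agrees with $g$ up to energy $e_k$. This completes the induction.

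For $k=l$, the chain ends at a regular structure. All entries of an element of $\Gamma$ have energy at most $e_l$, so the matrix of the chain is $g$. A last small perturbation makes the intermediate structures and homotopies regular. The composite of their continuation maps is then $g$.
\end{proof}

Write $d_J$ for the Floer differential of a regular structure $J$.

\begin{corollary}\label{cor:orbit}
The differentials $d_J$ are exactly the conjugates $g\,d_{J_0}g^{-1}$ with $g\in\Gamma$. Suppose that the intersection points have distinct actions, and let $p$ be a prime. Then there is a $J$ for which the matrix of $d_J$ modulo $p$ has at most one non-zero entry in each row and each column.
\end{corollary}

\begin{proof}
Continuation maps are chain maps and lie in $\Gamma$, so the first statement follows from Theorem \ref{thm:slide}. For the second, apply Barannikov's normal form \cite{Ba} over $\mathbb F_p$ to each component of the path space. It shows that a unitriangular change of basis brings the differential to the stated form. This change of basis lifts to $\Gamma$.
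\end{proof}

\begin{corollary}\label{cor:basis}
Suppose that all points of $L_0\cap L_1$ have the same degree. As $J$ varies, the resulting bases of $HF^*(L_0,L_1)$ form exactly one $\Gamma$-orbit. The basis is independent of $J$ if and only if there is no pair $x\prec y$. \qed
\end{corollary}

\begin{remark}\label{rem:rietsch}
If $L_0$ and $L_1$ are simply connected and $\pi_1(M)$ is abelian, the components of the path space are the relative $H_1(M;\Z)$-degrees. In the dictionary of \cite[Section 4.1]{LP}, these are the weights. Rietsch's mirrors contain dense tori, so their fundamental groups are abelian. An arbitrarily small Hamiltonian perturbation makes the actions distinct. So for $n\ge3$, in any realization following that dictionary, the basis depends on $J$ as soon as some weight has multiplicity greater than one. The irreducible representations constructed in \cite{LP} have no such weights.
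\end{remark}

\begin{remark}\label{rem:morse}
Let $Q$ be a closed connected spin manifold of dimension at least three. Let $f$ be a small Morse function with two local minima at different levels. For a suitable $J_0$, the Floer complex of the zero section and the graph of $df$ in $T^*Q$ is the Morse cochain complex of $f$. Each minimum has non-zero coboundary. So sliding one minimum over the other makes the coefficients of $d_J$ in degree zero arbitrarily large. In a Morse complex of $f$, these coefficients are $0$ or $\pm1$ for every metric.
\end{remark}

\section{Flag varieties and symplectic cohomology}\label{sec:U}

\subsection{Vector fields on a torus chart}

Let $G$ be the simply connected group with Lie algebra $\g$. Fix opposite Borel subgroups $B$ and $B_-$, let $N\subset B$ be the unipotent radical, and fix Chevalley generators $e_i$. Choose a reduced word $(i_1,\dots,i_n)$ for the longest element of the Weyl group. The map
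\begin{equation}\label{eq:chart}
T=(\C^*)^n\longrightarrow N,\qquad z\longmapsto\exp(z_1e_{i_1})\cdots\exp(z_ne_{i_n})
\end{equation}
is an open embedding \cite{BZ}, and $N$ is open in $B_-\backslash G$. So right translation gives an embedding of Lie algebras
\[
\g\longrightarrow\Der\C[T],\qquad\xi\longmapsto D_\xi .
\]
The monomial $z^m$ is an eigenvector of $\h$, with weight
\[
\wt(m)=-\sum_km_k\alpha_{i_k}.
\]
The map $\wt:\Z^n\to\Lambda$ is onto. If it is not injective, then $n\ge3$.

\subsection{The manifold}

Let $U_0=T^*(\R^n/\Z^n)$, with coordinates $(q,p)$, and let $L$ be the fibre over $0$. Choose a basis $k_1,k_2,\dots$ of $\ker(\wt)$. For each $k_j$ choose a unit vector $p_j\perp k_j$ and a generic point $q_j$. Consider the circle
\[
\{(q_j+\vartheta k_j,\ p_j):\vartheta\in\R/\Z\}
\]
in the unit cotangent bundle. These circles are isotropic and disjoint. Since $n\ge3$ whenever they are present, we may assume that $q_j\notin\R k_j+\R p_j+\Z^n$. They are then disjoint from the whole orbit of $\partial L$ under the geodesic flow.

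Attach subcritical Weinstein two-handles along these circles. Choose the framings so that the standard trivialization of the canonical bundle extends. This is possible because the framings form a torsor over $\pi_1U(n-2)=\Z$, which changes the relative first Chern number by arbitrary integers. Let $U$ be the completion. Then
\[
\pi_1(U)=\Z^n/\ker(\wt)=\Lambda .
\]
The Liouville flow extends the inclusion of the unit disc bundle to an open embedding $U_0\to U$ that preserves Liouville forms. A conical Lagrangian in $U_0$ whose Legendrian boundary misses the attaching circles is also a properly embedded conical Lagrangian in $U$.

Let $H(p)=h(|p|)$, where $h(r)$ is quadratic near $0$, has slope $1$ for large $r$, and satisfies $h''>0$ wherever $h'<1$. Let $L_R$ be the image of $L$ under the time $R$ flow of $H$. We take $R$ different from the length of any lattice vector. Then $L_R$ meets $L$ transversely in points $x_m$, one for each $m\in\Z^n$ with $|m|<R$. All of them have degree zero.

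Up to a fixed sign and an additive constant, the action of $x_m$ is $R\,(h(r)-rh'(r))$, where $Rh'(r)=|m|$. So the action is a strictly monotone function of $|m|$. In $U$, the points $x_m$ and $x_{m'}$ lie in the same component of the path space exactly when $\wt(m)=\wt(m')$.

\begin{proposition}\label{prop:HW}
The wrapped Floer cohomology $HW^*(L,L)$ in $U$ is the ring $\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$, concentrated in degree zero. For each $R$ there is a regular structure $J_0$ on $U$ for which the natural map $HF^*(L_R,L;J_0)\to HW^*(L,L)$ takes $x_m$ to $z^m$.
\end{proposition}

\begin{proof}
In $U_0$ this is the standard computation for a cotangent fibre, with suitable generators of the orientation lines \cite{Ab}. It remains to compare $U_0$ with $U$.

A positive isotopy, defined for all positive times, computes wrapped Floer cohomology if its speed at infinity is bounded below with respect to some contact form \cite[Lemma 3.29]{GPS1}. The isotopy $L_R$ has speed one on the unit cotangent bundle and misses the attaching circles. Flowing from there to the boundary of the domain with handles multiplies the contact form by a factor of at least one. So $HW^*(L,L)=\varinjlim HF^*(L_R,L)$ in both manifolds.

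Given finitely many of the $L_R$, take a disc bundle outside which they are conical and disjoint. Use structures that are of contact type near its boundary. By \cite[Lemma 7.2]{AS}, the strips and triangles defining the differentials, continuation maps and products stay inside this disc bundle. So the two directed systems agree, compatibly with products and with the generators $x_m$.
\end{proof}

\begin{proposition}\label{prop:SH}
The closed-open map gives an isomorphism of Lie algebras
\[
SH^1(U;\C)\cong\Der\C[T].
\]
The resulting embedding $\g\subset SH^1(U;\C)$ satisfies part (1) of Theorem \ref{thm:bases}.
\end{proposition}

\begin{proof}
The manifold $U$ has a Weinstein structure with a single critical handle, whose cocore is $L$. For a Weinstein manifold, the cocores generate the wrapped Fukaya category and the closed-open map to Hochschild cohomology is an isomorphism \cite{CDGG,GPS2,Ga}. This map preserves the bracket; see \cite[Section 3]{LP}. By Proposition \ref{prop:HW}, its target in degree one is $HH^1(\C[T])=\Der\C[T]$.

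The closed-open map respects the gradings by $H_1(U;\Z)=\Lambda$ \cite[Section 4.1]{LP}. For $\xi\in\g_\alpha$, the derivation $D_\xi$ shifts weights by $\alpha$. So it comes from loops of class $\alpha$.

Finally, represent a class $\beta\in H^1(U;\Z)$ by a hypersurface disjoint from $L$. Its image under the closed-open map counts strips of index zero, with a marked point on $\{0\}\times[0,1]$ mapped to the hypersurface. For regular data only the constant strips contribute, so each chord is multiplied by its intersection number with the hypersurface. Thus $\beta$ acts by $z^m\mapsto\pm\beta(\wt(m))z^m$, with a fixed sign. These derivations span $D_\h$, and $\beta$ is determined by its derivation.
\end{proof}

\section{Bases on Lagrangian branes}\label{sec:bases}

\subsection{Equivariant structures}

We recall the construction of \cite[Sections 3 and 6.1]{LP}. Since $HW^1(L,L)=0$, the brane $L$ is $\g$-invariant. If we use the same bounding cochains on the two copies of $L$, then $\xi\in\g$ acts on $HW^0(L,L;\C)=\C[T]$ by $D_\xi$. Changing the cochains on one copy by a linear map $\gamma:\g\to\C[T]$ changes the action to
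\[
\rho_\gamma(\xi)f=D_\xi f+\gamma(\xi)f .
\]
This is a representation exactly when $\gamma$ is a Lie algebra one-cocycle. We call such a $\gamma$ an \emph{equivariant structure} on the pair $(L,L)$.

Let $\lambda$ be dominant. Let $v_\lambda^*$ be the functional on $V(\lambda)$ that takes the coefficient of a highest weight vector. Sending $v$ to the function $b\mapsto v_\lambda^*(bv)$ on $N$ gives an embedding
\[
V(\lambda)\subset\C[N]\subset\C[T].
\]
This is the restriction to $N$ of the sections of the Borel--Weil line bundle. The action of $\g$ on sections takes the form $\rho_{\gamma_\lambda}$, where $\gamma_\lambda(\xi)$ is the function whose value at $b\in N$ is $\lambda$ applied to the $\h$-component of $\mathrm{Ad}_b\,\xi$.

For $m_0\in\Z^n$, multiplication by $z^{m_0}$ intertwines $\rho_{\gamma_\lambda}$ with $\rho_\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma(\xi)=\gamma_\lambda(\xi)-z^{-m_0}D_\xi z^{m_0}.
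\end{equation}
So for this equivariant structure, $z^{m_0}V(\lambda)$ is a submodule of $HW^0(L,L;\C)$ isomorphic to $V(\lambda)$.

\subsection{Biperfect bases}

We use the following facts about a biperfect basis $\bB$ of $\C[N]$; see \cite[Section 2]{BKK} and \cite{BK}. It consists of weight vectors and contains $1$. It carries the structure of the crystal $B(\infty)$. If $b\in\bB$ and $a$ is maximal with $e_i^ab\neq0$, then the divided power $e_i^{(a)}b$ is the basis element $\tilde e_i^{\,a}b$. For each dominant $\lambda$, the set $\bB\cap V(\lambda)$ is a basis of $V(\lambda)$.

We call $\bB$ \emph{integral} if its elements pair integrally with all monomials in the divided powers $e_i^{(a)}$. The dual canonical, Mirkovi\'c--Vilonen and dual semicanonical bases are biperfect \cite{BKK}. They are also integral, being bases of the Chevalley form $\Z[N]$; for the second this is geometric Satake over $\Z$ \cite{MV}.

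Order $\Z^n$ lexicographically, comparing the last coordinate first.

\begin{lemma}\label{lem:string}
Let $\bB$ be an integral biperfect basis. In the chart \eqref{eq:chart}, each $b\in\bB$ has the form
\[
b=z^{a(b)}+\sum_{m<a(b)}c_{b,m}z^m ,
\]
where the $c_{b,m}$ are integers and every $m$ that occurs satisfies $\wt(m)=\wt(a(b))$. The exponents $a(b)$ are distinct. The set
\[
\Delta_\lambda=\{a(b):b\in\bB\cap V(\lambda)\}
\]
does not depend on $\bB$.
\end{lemma}

\begin{proof}
The coefficient of $z^m$ in $b$ is the value at the identity of
\[
e_{i_1}^{(m_1)}\cdots e_{i_n}^{(m_n)}b .
\]
It is an integer, and it vanishes unless $m$ has the weight of $b$. Let $a_n$ be maximal with $e_{i_n}^{(a_n)}b\ne0$. Define $a_{n-1}$ in the same way from the basis element $e_{i_n}^{(a_n)}b$, and continue. This gives $a(b)$, and the coefficients with $m>a(b)$ vanish.

The coefficient of $z^{a(b)}$ is the value at the identity of $\tilde e_{i_1}^{\,a_1}\cdots\tilde e_{i_n}^{\,a_n}b$. In $B(\infty)$, raising maximally along a reduced word for the longest element always reaches the highest element \cite{Li}. So this function is $1$. Crystal operators are injective where they are defined, so $a(b)$ determines $b$. It follows that $\Delta_\lambda$ is the set of leading exponents of the non-zero elements of $V(\lambda)$, which does not involve $\bB$.
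\end{proof}

The set $\Delta_\lambda$ consists of the string parameters of $V(\lambda)$. These are the lattice points of Littelmann's string polytope \cite{Li}.

\subsection{Realizing the bases}

\begin{proof}[Proof of Theorem \ref{thm:bases}]
Part (1) is Proposition \ref{prop:SH}. For part (2), let $F\subset\Z^n$ be the finite set of exponents that occur in elements of $V(\lambda)$. Choose $\ell\in\Z^n$ such that $\langle\ell,m\rangle$ is strictly increasing on $F$ for the lexicographic order. We have
\[
|m_0+m|^2=|m_0|^2+2\langle m_0,m\rangle+|m|^2 .
\]
So by taking $m_0$ to be a large positive or negative multiple of $\ell$, we can make $|m_0+m|$ strictly increasing or strictly decreasing on $F$. Choose the sign so that the action of $x_{m_0+m}$ is strictly decreasing in $m\in F$.

Take $R$ larger than all the $|m_0+m|$ with $m\in F$. Use the equivariant structure \eqref{eq:gamma} and the submodule $z^{m_0}V(\lambda)$, and put
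\[
L_\lambda=L_R,\qquad P_\lambda=\{x_{m_0+a}:a\in\Delta_\lambda\}.
\]
None of these choices involves a basis. Let $J_0$ be as in Proposition \ref{prop:HW}.

Now let $\bB$ be an integral biperfect basis. Define an endomorphism $g$ of the Floer complex by
\[
g\,x_{m_0+a(b)}=x_{m_0+a(b)}+\sum_{m<a(b)}c_{b,m}\,x_{m_0+m}\qquad\text{for }b\in\bB\cap V(\lambda),
\]
and by $gx=x$ for all other generators. The points in the sum have degree zero, the same weight as $x_{m_0+a(b)}$, and larger action. So $g\in\Gamma$.

If $\wt$ is injective, then $g=1$ and we take $J=J_0$. Otherwise $n\ge3$, and Theorem \ref{thm:slide} gives a regular $J$ for which the canonical isomorphism
\[
HF^0(L_\lambda,L;J_0)\longrightarrow HF^0(L_\lambda,L;J)
\]
has matrix $g^{-1}$. The maps to $HW^0(L,L)$ commute with this isomorphism. So the class of $x_{m_0+a(b)}$ with respect to $J$ is the class of $g\,x_{m_0+a(b)}$ with respect to $J_0$. By Proposition \ref{prop:HW} and Lemma \ref{lem:string}, that class is $z^{m_0}b$.
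\end{proof}

\begin{remark}
The points of $P_\lambda$ are labelled by string parameters, and the labels do not change with $J$. In this model the intersection points therefore record the crystal of $V(\lambda)$, which is common to all biperfect bases \cite{BK}. The differences between those bases are carried by the almost complex structure.
\end{remark}

\end{document}
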